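\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\add}{add}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathsf D}
\newcommand{\De}{\mathsf D^{\mathsf{elm}}}
\newcommand{\M}{\mathsf M}
\newcommand{\Had}{\mathsf H}
\newcommand{\vp}{\mathsf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{^{\mathsf T}}
\newcommand{\wA}{\widetilde A}

\begin{document}

\title[The Davenport constant of the hypercube]{The Davenport constant of the hypercube, maximal determinants, and direct-sum decompositions}
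\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_0\subset\Z^r$ consist of the nonzero vertices of the unit hypercube and their negatives. The Davenport constant $\D(G_0)$ controls the direct-sum decompositions of certain modules over one-dimensional local rings, and its known upper and lower bounds differ by a factor exponential in $r$. We prove that $c\,\M_{r+1}\le\D(G_0)\le 2r^2\M_{r+1}$, where $\M_n$ is the largest determinant of a $(0,1)$-matrix of order $n$ and $c>0$ is absolute. In particular, $\D(G_0)=2^{-r+o(r)}r^{r/2}$. The elementary Davenport constant is within an absolute constant factor of $\M_{r+1}$ for all $r\ge2$, and it is asymptotic to $2^{-r}(r+2)^{(r+2)/2}$ along an infinite sequence of ranks. The upper bound comes from a logarithmic estimate for rational factorizations of atoms, valid over every finite subset of $\Z^r$.
\end{abstract}

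\maketitle

\section{Introduction}\label{sec1}

The purpose of this paper is to measure how badly uniqueness of direct-sum decompositions fails in a standard family of modules. Let $R$ be a one-dimensional analytically unramified Noetherian local domain whose completion has $r+1\ge3$ minimal primes. For a suitable module $M$ (see Section \ref{sec5}), the isomorphism classes of direct summands of finite powers of $M$ form a Krull monoid with class group $\Z^r$. The set of classes containing prime divisors is
\[
G_0=G_r^+\cup-G_r^+,\qquad\text{where}\quad G_r^+=\{0,1\}^r\setminus\{0\}.
\]
The largest $l$ for which a sum of two of these indecomposable modules is also a sum of $l$ indecomposables is the Davenport constant $\D(G_0)$. Baeth, Geroldinger, Grynkiewicz, and Smertnig \cite[Theorem 3.13]{BGGS} proved that
\[
\mathsf F_{r+2}\le\D(G_0)\le\frac{2^r-r-1}{2^r}\,(r+2)^{(r+2)/2},
\]
where $\mathsf F_{r+2}$ is a Fibonacci number. Their upper bound compares $\D(G_0)$ with the elementary Davenport constant $\De(G_0)$, at the cost of a factor of about $2^r$. This leaves two questions (compare \cite[Remark 3.14]{BGGS}).

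\begin{itemize}
\item[{\bf Q1:}] How fast does $\D(G_0)$ grow?
\item[{\bf Q2:}] By how much can $\D(G_0)$ exceed $\De(G_0)$?
\end{itemize}

Davenport constants of boxes and balls were studied by Plagne and Tringali \cite{PT} and by Girard and Plagne \cite{GP}. In high dimension, the closest work concerns the set $\{-1,1\}^r$, which is linearly equivalent to a subset of $G_0$. Constructions of Alon and V\~u \cite{AV} give it the lower bound $2^{-2r-o(r)}r^{r/2}$, and $2^{-r-o(r)}r^{r/2}$ when $r$ is a power of two. Kuhlmann, Oertel, and Wengiel \cite[Theorem 1.1]{KOW} recently extended the latter bound to all $r$. They also found a rounding argument which applies equally to $G_0$ and lowers the factor $2^r$ to $O(2^{r/2})$. Thus the best bounds available so far are
\[
2^{-r-o(r)}\,r^{r/2}\le\D(G_0)\le2^{-r/2+o(r)}\,r^{r/2}.
\]

We improve both sides. Let $\M_n$ denote the largest determinant of a $(0,1)$-matrix of order $n$. Our main result, Theorem \ref{main}, gives an absolute constant $c>0$ such that
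\[
c\,\M_{r+1}\le\De(G_0)\le2\M_{r+1}\qquad\text{and}\qquad\De(G_0)\le\D(G_0)\le r^2\,\De(G_0)
\]
for all $r\ge2$. Hence $\D(G_0)=2^{-r+o(r)}r^{r/2}$, and up to a factor $O(r^2)$ question {\bf Q1} is Hadamard's maximal determinant problem. Moreover, $\De(G_0)\sim2^{-r}(r+2)^{(r+2)/2}$ along the ranks $r=2^j+6$. We do not succeed in replacing $r^2$ by a constant (see Remark \ref{open}). The proof has two independent parts.

\begin{itemize}
\item[{\bf A.}] Bound the sum of the exponents in a rational factorization of an atom.
\item[{\bf B.}] Turn a matrix of large determinant into a long elementary atom by changing few entries.
\end{itemize}

Section \ref{sec3} carries out {\bf A} for every finite subset of $\Z^r$. As a by-product, the lower bounds of \cite{KOW} for integer cubes and for the sign cube are sharp up to subexponential factors, which was known there only conditionally. Section \ref{sec4} carries out {\bf B}. The random perturbation of a Hadamard matrix in \cite{KOW} changes more than $r^{11/6}$ entries on average. Ours changes $O(r)$ entries and starts from an arbitrary matrix of maximal determinant. In Section \ref{sec5} we return to modules. Section \ref{sec2} fixes notation and recalls what we use from \cite{BGGS}.

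\section{Preliminaries}\label{sec2}

We write $[a,b]=\{x\in\Z:a\le x\le b\}$ and denote by $\one$ a vector of ones. Logarithms are natural unless a base is shown, and implied constants are absolute.

\medskip\noindent{\bf Sequences and atoms.}
Let $G_0\subset\Z^r$ be finite. A sequence over $G_0$ is an element $S=\prod_{g\in G_0}g^{\vp_g(S)}$ of the free abelian monoid on $G_0$, and its length is $|S|=\sum_g\vp_g(S)$. It is a \emph{zero-sum sequence} if $\sum_g\vp_g(S)g=0$. It is \emph{zero-sum free} if it has no nontrivial zero-sum subsequence. An \emph{atom} is a minimal nontrivial zero-sum sequence, and $\D(G_0)$ is the largest length of an atom. Rational powers of sequences, and divisibility between them, are defined through the exponents $\vp_g$.

An atom $U$ is \emph{elementary} if $|U|\ge3$ and $\supp(U)$ is a minimal linearly dependent set. By \cite[Lemma 3.8]{BGGS}, this agrees with the definition given there. The largest length of an elementary atom is $\De(G_0)$. We use two facts from \cite[Theorem 3.7 and the discussion after Corollary 3.11]{BGGS}.
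\begin{itemize}
\item[{\bf (E1)}] Every atom of length at least $3$ is a product of positive rational powers of elementary atoms.
\item[{\bf (E2)}] $\De(G_r^+\cup-G_r^+)\le2\M_{r+1}$.
\end{itemize}

\medskip\noindent{\bf Maximal determinants.}
By changing signs of rows and columns, every $(1,-1)$-matrix of order $n+1$ can be brought into the form
\begin{equation}\label{normal}
\begin{pmatrix}1&\one\tr\\ \one&\one\one\tr-2\wA\end{pmatrix}
\end{equation}
with a $(0,1)$-matrix $\wA$ of order $n$. This matrix has determinant $(-2)^n\det\wA$. So Hadamard's inequality reads
\[
2\M_{r+1}\le\Had_r:=2^{-r}(r+2)^{(r+2)/2},
\]
with equality when a Hadamard matrix of order $r+2$ exists. The following facts are standard.

\begin{lemma}\label{det}
Let $n,r\ge2$.
\begin{enumerate}
\item A $(0,1)$-matrix of order $n$ with a row of ones has determinant at most $\M_{n-1}$ in absolute value.
\item $\M_{n-1}\le4\M_n/\sqrt n$.
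\item If $h\in[4,r+2]$ is the order of a Hadamard matrix, then $2\M_{r+1}\ge4^{h-r-2}\,\Had_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Replace every other row $a$ that begins with $1$ by $\one-a$, and expand along the first column.

2. Let $X$ be a $(1,-1)$-matrix of order $n$ with $|\det X|=2^{n-1}\M_{n-1}$. Each row of $X^{-1}$ has inner product $1$ with a column of $X$, so it has Euclidean norm at least $n^{-1/2}$. By Khintchine's inequality, some sign vector $b$ satisfies $\|X^{-1}b\|_1\ge\sqrt{n/3}$. Bordering $X$ by the column $b$ and a suitable row of signs multiplies $|\det X|$ by $1+\|X^{-1}b\|_1$. Hence $2\M_n\ge\sqrt{n/3}\,\M_{n-1}$.

3. This follows from 2 by induction on $r$, since $\Had_r/\Had_{r-1}\le\frac12\sqrt{e(r+2)}\le\sqrt{r+1}$.
\end{proof}

\medskip\noindent{\bf Independence modulo primes.}
For an integer matrix $E$ and a prime $p$, let $\langle E\rangle_p$ be the column space of $E$ over $\F_p$. Integer vectors are \emph{strongly independent} if they are linearly independent modulo every prime. Thus the rows of an $r\times(r+1)$ matrix are strongly independent if and only if its maximal minors have greatest common divisor $1$. We write $A[I,J]$ for the submatrix with rows in $I$ and columns in $J$. A dot stands for all indices and a bar for the complement. By Hadamard's inequality, a nonzero minor of a $(0,\pm1)$-matrix with at most $n$ rows has at most $n^2$ prime divisors.

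\section{Rational factorizations of atoms}\label{sec3}

For a finite set $G_0\subset\Z^r$, let $\mathsf z(G_0)$ be the number of points of $\Z^r$ of the form $\sum_{g\in G_0}t_gg$ with $0\le t_g<1$. The results of this section are lattice analogues of the logarithmic bound of van Emde Boas and Kruyswijk \cite{EK} for finite abelian groups. The next proof adapts the rank argument that bounds the Sperner capacity of a directed cycle \cite{Al,Bl,CFGLS}. A related lemma of Paat, Weismantel, and Weltge \cite[Lemma 1]{PWW}, on which the upper bounds in \cite{KOW} rest, is linear in the number of coordinates to be rounded. Our bound is only logarithmic in $|G_0|$.

\begin{lemma}\label{rank}
Let $G_0\subset\Z^r$ be finite, let $V_1,\ldots,V_k$ be nontrivial zero-sum sequences over $G_0$, and let $\alpha_1,\ldots,\alpha_k\in\Q_{\ge0}$. If $V_1^{\alpha_1}\cdot\ldots\cdot V_k^{\alpha_k}$ divides a zero-sum free sequence $S$ over $G_0$, then
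\[
\prod_{j=1}^k(1-\alpha_j)\ge\frac1{\mathsf z(G_0)}\qquad\text{and}\qquad\sum_{j=1}^k\alpha_j\le\log\mathsf z(G_0).
\]
\end{lemma}

\begin{proof}
Since $V_j\nmid S$, we have $\alpha_j<1$. Write $\alpha_j=d_j/q$ with a common denominator $q$. Set $\Omega=(\Z/q\Z)^k$ and $B=\prod_j[0,d_j]$. For $a\in\Z^k$ and $g\in G_0$, put $z_g(a)=\frac1q\sum_ja_j\vp_g(V_j)$. Then $\sum_gz_g(a)g=0$, and the fractional part $\{z_g(a)\}$ depends only on the image of $a$ in $\Omega$. Hence
\[
\chi(a)=\sum_g\{z_g(a)\}\,g=-\sum_g\lfloor z_g(a)\rfloor\,g\qquad\text{and}\qquad\phi(a)=\sum_g\{z_g(a)\}
\]
are functions on $\Omega$. The function $\chi$ takes at most $\mathsf z(G_0)$ values, so it is constant on a set $C\subset\Omega$ with $|C|\ge q^k/\mathsf z(G_0)$.

We claim that
\begin{equation}\label{increase}
\text{if $0\ne t\in B$ and $a,\,a+t\in C$, then $\phi(a+t)>\phi(a)$.}
\end{equation}
Indeed, put $y_g=\lfloor z_g(a)+z_g(t)\rfloor-\lfloor z_g(a)\rfloor$. Since $0\le z_g(t)\le\vp_g(S)$ and $\vp_g(S)$ is an integer, we have $0\le y_g\le\vp_g(S)$. Moreover, $\sum_gy_gg=\chi(a)-\chi(a+t)=0$. As $S$ is zero-sum free, all $y_g$ vanish. Therefore $\phi(a+t)-\phi(a)=\sum_gz_g(t)>0$.

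Let $\omega=e^{2\pi\mathrm i/q}$, and let $T_j$ be the operator on $\mathbb C^\Omega$ given by $(T_jf)(a)=f(a+e_j)$. Consider
\[
P=\prod_{j=1}^k\prod_{i=1}^{d_j}(\mathrm{id}-\omega^iT_j).
\]
The characters of $\Omega$ diagonalize $P$, and exactly $\prod_j(q-d_j)$ of its eigenvalues are nonzero. On the other hand, the $(a,b)$-entry of $P$ vanishes unless $b=a+t$ for some $t\in B$. The diagonal entries equal $1$, because $d_j<q$. If we order $C$ by the values of $\phi$, then \eqref{increase} shows that $P[C,C]$ is unitriangular. Thus
\[
q^k/\mathsf z(G_0)\le|C|\le\operatorname{rank}P=q^k\prod_j(1-\alpha_j).
\]
The second inequality of the lemma follows from $1-\alpha\le e^{-\alpha}$.
\end{proof}

\begin{theorem}\label{cross}
Let $G_0\subset\Z^r$ be finite, and let $U$ be an atom over $G_0$. If $U=V_1^{\alpha_1}\cdot\ldots\cdot V_k^{\alpha_k}$ with nontrivial zero-sum sequences $V_j$ and $\alpha_j\in\Q_{>0}$, then
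\[
\alpha_1+\cdots+\alpha_k\le1+\log\mathsf z(\supp(U)).
\]
In particular, if $G_0\subset[-R,R]^r$ with $R\in\mathbb N$ and $\D(G_0)\ge3$, then
\[
\D(G_0)\le\big(1+r\log(R\,|G_0|)\big)\,\De(G_0).
\]
\end{theorem}

\begin{proof}
Choose $g\in\supp(U)$ and set $m=\vp_g(U)$. Put $\alpha_j'=(1-\frac1m)\alpha_j$ if $g\in\supp(V_j)$, and $\alpha_j'=\alpha_j$ otherwise. Then $\prod_jV_j^{\alpha_j'}$ divides the zero-sum free sequence $g^{-1}U$, and
\[
\sum_j(\alpha_j-\alpha_j')\le\frac1m\sum_j\alpha_j\vp_g(V_j)=1.
\]
Lemma \ref{rank}, applied over $\supp(U)$, gives the first assertion.

For $X\subset G_0$, the $i$th coordinate of $\sum_{g\in X}t_gg$ with $0\le t_g<1$ takes at most $\max\{1,\sum_{g\in X}|g_i|\}$ integer values. Hence
\begin{equation}\label{zbound}
\mathsf z(X)\le\prod_{i=1}^r\max\Big\{1,\sum_{g\in X}|g_i|\Big\}\le(R\,|G_0|)^r.
\end{equation}
Now let $|U|=\D(G_0)$ and choose the $V_j$ elementary, by {\bf (E1)}. Then $|U|=\sum_j\alpha_j|V_j|\le\De(G_0)\sum_j\alpha_j$, and the second assertion follows.
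\end{proof}

\begin{corollary}\label{cubes}
Let $r\ge2$.
\begin{enumerate}
\item If $G_0=G_r^+\cup-G_r^+$, then $\D(G_0)\le r^2\,\De(G_0)$.
\item As $r\to\infty$, we have $\D(\{-1,1\}^r)=2^{-r+o(r)}r^{r/2}$. For fixed $T$, we have $\D([-R,R]^r)=2^{o(r)}R^rr^{r/2}$ uniformly for $1\le R\le r^T$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. The atom $e_1e_2(-e_1-e_2)$ shows that $\D(G_0)\ge3$. An atom $U$ with $|U|\ge3$ contains at most one of $g$ and $-g$ for each $g$. So \eqref{zbound} gives $\mathsf z(\supp(U))\le2^{r(r-1)}$, and $1+r(r-1)\log2\le r^2$. We conclude as in the proof of Theorem \ref{cross}.

2. The lower bounds are those of \cite[Theorem 1.1]{KOW}. By \cite[Lemma 3.1]{KOW}, the elementary Davenport constants of the two sets are at most $2^{1-r}(r+1)^{(r+1)/2}$ and $R^r(r+1)^{(r+1)/2}$. The factor in Theorem \ref{cross} is $O(r^2)$ and $O(r^2\log(2R+1))$, respectively.
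\end{proof}

\section{Elementary atoms over the vertices of the hypercube}\label{sec4}

Throughout this section, $G_0=G_r^+\cup-G_r^+$ and $n=r+1$. Until Theorem \ref{main} we assume that $n$ is sufficiently large. If $\wA$ is a $(0,1)$-matrix of order $n$, then $A$ denotes the $r\times n$ matrix formed by its first $r$ rows.

The maximal minors of $A$ are the coefficients of a linear relation among its columns. To obtain an atom one has to divide them by their greatest common divisor, and the difficulty is to make this divisor $1$ while keeping the determinant large. As in \cite{AV,KOW}, we do so by changing entries. We first show that a very small block of entries suffices if it is well placed, and we then produce matrices with such a block.

\begin{definition}
A \emph{window} of $A$ is a pair of sets $I\subset[1,r]$ and $J\subset[1,n]$ with $\log^2n<|J|\le\sqrt n$ such that
\begin{itemize}
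\item[{\bf (W1)}] the columns of $A[\,\cdot\,,\overline J]$ are strongly independent, and
\item[{\bf (W2)}] the rows of $A[\overline I,\overline J]$ are strongly independent.
\end{itemize}
\end{definition}

We need two tools from the theory of random matrices. The first is a form of the watch list argument of Nguyen and Paquette \cite{NP} and Nguyen and Wood \cite{NW}. The second is a form of the comparison with a lazy random vector that goes back to Hal\'asz \cite{Ha} and to Kahn, Koml\'os, and Szemer\'edi \cite{KKS}; for finite fields see Maples \cite{Ma}. We prove both in the form required here.

\begin{lemma}\label{watch}
Let $E$ be a fixed matrix and let $v_1,\ldots,v_k$ be independent random columns, all with the same number (at most $n$) of rows and with entries in $\{0,\pm1\}$. Let $0<\beta\le1$, and let $\mathcal P$ be the set of primes $p$ with $\Pr[v_j\in\langle E\rangle_p]\le\beta$ for all $j$. Then
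\[
\Pr\big[\,v_1,\ldots,v_k\in\langle E\rangle_p\ \text{for some}\ p\in\mathcal P\,\big]\le(k+2)\,n^2\beta^{k-1}.
\]
\end{lemma}

\begin{proof}
Let $W$ be the rational column space of $E$, let $s=\dim W$, and fix a nonzero minor $m$ of $E$ of order $s$. The primes dividing $m$ contribute at most $n^2\beta^k$. Suppose that some $p\in\mathcal P$ does not divide $m$. By Cramer's rule, every integer vector in $W$ lies in $\langle E\rangle_p$. So all $v_j$ lie in $W$ with probability at most $\beta^k$.

Finally, fix $j$ and condition on a value $v_j\notin W$. The matrix $(E,v_j)$ has a nonzero minor of order $s+1$, and every prime $p$ with $v_j\in\langle E\rangle_p$ divides it. Using the other $k-1$ columns, we see that this case contributes at most $n^2\beta^{k-1}$ for each $j$.
\end{proof}

Let $\mu=1/6400$. For a finite set $I$, let $\xi$ be uniform in $\{0,1\}^I$. Let $\zeta\in\{0,\pm1\}^I$ have independent coordinates, each equal to $1$ and to $-1$ with probability $\mu/2$. For a nonzero $y\in\F_p^I$, set
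\[
\beta(y)=\max_{a\in\F_p}\Pr[\langle y,\xi\rangle=a]\qquad\text{and}\qquad\lambda(y)=\Pr[\langle y,\zeta\rangle=0].
\]
Then $\beta(y)\le\frac12$, and Fourier inversion gives
\begin{equation}\label{fourier}
\beta(y)\le\frac1p\sum_{\theta\in\F_p}\prod_{i\in I}|\cos(\pi\theta y_i/p)|.
\end{equation}

\begin{lemma}\label{lazy}
If $\beta(y)\ge10/p$, then $\lambda(y)\ge1.2\,\beta(y)$.
\end{lemma}

\begin{proof}
Write $\beta=\beta(y)$ and $\lambda=\lambda(y)$, and put $Q(\theta)=\sum_i\sin^2(\pi\theta y_i/p)$. Then
\[
\beta\le\frac1p\sum_\theta e^{-Q(\theta)/2}\quad\text{and}\quad\lambda=\frac1p\sum_\theta\prod_i\big(1-2\mu\sin^2(\pi\theta y_i/p)\big)\ge\frac1p\sum_\theta e^{-Q(\theta)/1600}.
\]
For $t\ge0$, let $X_t=\{\theta:Q(\theta)\le t\}$ and $a(t)=(|X_t|-1)/p$. Since $\sqrt Q$ is subadditive, the $20$-fold sumset of $X_t$ lies in $X_{400t}$. The Cauchy--Davenport theorem now gives $|X_{400t}|/p\ge\min\{1,20a(t)\}$. Therefore
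\[
\beta\le\frac1p+\int_0^\infty\tfrac12e^{-t/2}a(t)\,dt\qquad\text{and}\qquad\lambda\ge\int_0^\infty\tfrac14e^{-t/4}\min\{1,20a(t)\}\,dt.
\]
Let $t_1=\inf\{t:20a(t)\ge1\}$, so that $\lambda\ge e^{-t_1/4}$. Splitting the first integral at $t_1$, we obtain $\beta\le1/p+\lambda/10+\lambda^2$. If $\lambda<0.6$, this gives $0.9\beta\le0.7\lambda$, which suffices. If $\lambda\ge0.6$, the assertion follows from $\beta\le\frac12$.
\end{proof}

\begin{proposition}\label{repair}
If $(I,J)$ is a window of $A$, then the entries in $I\times J$ can be replaced by elements of $\{0,1\}$ so that the rows of $A$ become strongly independent.
\end{proposition}

\begin{proof}
Replace these entries by independent uniform bits. Set $d=|J|-1$ and $A_0=A[\,\cdot\,,\overline J]$, and let $v_j$, $j\in J$, be the resulting independent random columns. By {\bf (W1)}, the space $Y_p=\{y\in\F_p^r:y\tr A_0=0\}$ has dimension $d$. By {\bf (W2)}, restriction to $I$ is injective on $Y_p$. For nonzero $y\in Y_p$, we write $\beta(y)$ and $\lambda(y)$ for the values at this restriction. Note that $\Pr[\langle y,v_j\rangle=0]\le\beta(y)$.

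Call $(p,y)$ an \emph{obstruction} if $0\ne y\in\F_p^r$ and $y\tr A=0$. The proposition follows from the three assertions below, since $\sum_p\frac1{p(p-1)}\le\sum_{m\ge2}\frac1{m(m-1)}-\frac1{12}=\frac{11}{12}$.

\begin{itemize}
\item[{\bf A1.}] An obstruction with $\beta(y)\ge\max\{10/p,n^{-4}\}$ exists with probability $o(1)$.
\item[{\bf A2.}] An obstruction with $p>n^4$ and $\beta(y)\le10n^{-4}$ exists with probability $o(1)$.
\item[{\bf A3.}] An obstruction with $p\le n^4$ and $\beta(y)\le10/p$ exists with probability at most $\sum_p\frac1{p(p-1)}+o(1)$.
\end{itemize}

\smallskip{\it Proof of} {\bf A1}. Fix one of the $O(\log n)$ powers $\beta$ of $1.05$ with $n^{-4}\le\beta\le1$. Let $\mathcal E$ be the event that there is an obstruction with $\beta(y)\ge10/p$ and $\beta/1.05<\beta(y)\le\beta$. Put $k=\lfloor0.99d\rfloor$. Let $\zeta_1,\ldots,\zeta_k$ be copies of $\zeta$, independent of each other and of $A$, extended by zeros to vectors in $\Z^r$.

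Condition on an outcome in $\mathcal E$ and fix such an obstruction $(p,y)$. Lemma \ref{lazy} gives $\lambda(y)\ge1.14\beta$. Let $W\supset\langle A_0\rangle_p$ be a subspace of codimension $s$. By {\bf (W2)}, there are $s$ unit vectors $e_i$, $i\in I$, which are independent modulo $W$. Conditioning on the other coordinates shows that $\Pr[\zeta\in W]\le(1-\mu)^s$, as in Odlyzko \cite{Od}. Since $d>\log^2n-1$, we have $(1-\mu)^{d-k}\le0.04\beta$. Choosing the $\zeta_l$ one at a time, we find that with probability at least $(1.1\beta)^k$ they are all orthogonal to $y$ and independent modulo $\langle A_0\rangle_p$.

In this case, the columns of $A$ and the $\zeta_l$ span a subspace of $y^\perp$, which has dimension $r-1$. The $r-d$ columns of $A_0$ and the $\zeta_l$ extend to a basis of this subspace by at most $d-1-k$ of the $v_j$. So there is a set $T\subset J$ with $|T|=k+2$ such that $v_j\in\langle E\rangle_p\subset y^\perp$ for all $j\in T$. Here $E$ consists of the $\zeta_l$ and the columns of $A$ outside $T$. The inclusion $\langle E\rangle_p\subset y^\perp$ places $p$ in the set $\mathcal P$ of Lemma \ref{watch}. Applying that lemma for each $T$, conditionally on $E$, we obtain
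\[
(1.1\beta)^k\Pr[\mathcal E]\le\binom{d+1}{k+2}(k+4)\,n^2\beta^{k+1}.
\]
For large $d$, the binomial coefficient is at most $e^{0.06d}$ and $1.1^k\ge e^{0.09d}$. Hence $\Pr[\mathcal E]=O(n^3e^{-0.03d})$. Summing over $\beta$ proves {\bf A1}.

\smallskip{\it Proof of} {\bf A2}. Given such an obstruction, two of the $v_j$ lie in the span modulo $p$ of the remaining columns of $A$, and this span lies in $y^\perp$. By Lemma \ref{watch}, the probability is at most $\binom{d+1}2\cdot4n^2\cdot10n^{-4}=o(1)$.

\smallskip{\it Proof of} {\bf A3}. Fix $p\le n^4$. A given line $\F_py\subset Y_p$ yields an obstruction with probability at most $\beta(y)^{d+1}$. The lines with $\beta(y)\le1/p+n^{-5}$ therefore contribute at most
\[
\frac{p^d}{p-1}\Big(\frac1p+n^{-5}\Big)^{d+1}\le\frac{(1+1/n)^{\sqrt n}}{p(p-1)}.
\]
By \eqref{fourier}, every other line contains a vector $y$ with $\prod_{i\in I}|\cos(\pi y_i/p)|>n^{-5}$. Some $d$ of the coordinates in $I$ identify $Y_p$ with $\F_p^d$. So, with $m=10^4$, the number of these vectors is at most
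\[
n^{10m}\Big(\sum_{a\in\F_p}\cos^{2m}(\pi a/p)\Big)^d\le n^{10m}\Big(1+p\int_0^1\cos^{2m}(\pi x)\,dx\Big)^d\le n^{10m}\Big(1+\frac p{100}\Big)^d.
\]
Since $(1+p/100)\min\{1/2,10/p\}\le0.6$, those with $\beta(y)\le10/p$ contribute at most $n^{10m}0.6^d$. Summing over $p\le n^4$ proves {\bf A3}.
\end{proof}

\begin{corollary}\label{atom}
Let $\wA$ be a $(0,1)$-matrix of order $n$ such that $A$ has a window $(I,J)$. Then
\[
\De(G_0)\ge2|\det\wA|-(2|I||J|+1)\,\M_{n-1},
\]
provided that the right-hand side exceeds $2$.
\end{corollary}

\begin{proof}
Change the entries as in Proposition \ref{repair}. Each single change alters the determinant by at most $\M_{n-1}$. Let $a$ be the last row of the new matrix, and let $x$ be the vector of its cofactors. By Lemma \ref{det}.1,
\[
\|x\|_1\ge|\langle2a-\one,x\rangle|\ge2|\langle a,x\rangle|-\M_{n-1}\ge2|\det\wA|-(2|I||J|+1)\M_{n-1}.
\]
The entries of $x$ have greatest common divisor $1$, so $x$ generates the group of integer relations among the new columns $g_1,\ldots,g_n$ of $A$. Since $\|x\|_1>2$, these columns are nonzero and distinct. Hence $\prod_{x_j\ne0}(\operatorname{sgn}(x_j)g_j)^{|x_j|}$ is an elementary atom over $G_0$ of length $\|x\|_1$.
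\end{proof}

\medskip\noindent{\bf Windows in arbitrary rank.}
To \emph{flip} an entry means to replace its value $a$ by $1-a$. Start with a $(0,1)$-matrix of order $n$ and determinant $\M_n$. Let $\wA$ be the random matrix obtained from it in three rounds, in which all positions are chosen uniformly and all choices are independent. The constant $K$ is fixed after Lemma \ref{distance}.
\begin{itemize}
\item[{\bf (R1)}] In each row, choose a position $40$ times and flip the entry there.
\item[{\bf (R2)}] In each column, choose a position $40$ times and flip the entry there.
\item[{\bf (R3)}] In each column, choose a position $K$ times and flip the entry there with probability $\frac12$.
\end{itemize}
Flips commute, so any round may be regarded as the last one.

\begin{lemma}\label{distance}
There is an absolute constant $\delta\in(0,\frac12)$, independent of $K$, with the following property. For each fixed $C\subset[1,n]$ with $|C|\ge n-\sqrt n$, with probability $1-O(n^{-4})$ every set of at most $\delta n$ rows of $\wA[\,\cdot\,,C]$ is strongly independent. The same holds with rows and columns interchanged.
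\end{lemma}

\begin{proof}
Condition on {\bf (R2)} and {\bf (R3)}, and let $B$ be the matrix to which {\bf (R1)} is applied. Fix a set $X$ of $i$ rows, and let $w_j$, $j\in C$, be the columns of $B[X,C]$. Suppose that $y\tr\wA[X,C]=0$ for some prime $p$ and some $y\in\F_p^X$ with no zero coordinate. Put $Z=\{j\in C:\langle y,w_j\rangle\ne0\}$. Every column in $Z$ must receive one of the $40i$ flips in the rows of $X$, so $|Z|\le40i$. Moreover, no column in $C\setminus Z$ receives exactly one of these flips.

We count the possible sets $Z$ over all $p$ and $y$. We have $C\setminus Z=\{j\in C:w_j\in\langle E\rangle_p\}$, where $E$ consists of at most $i$ of the $w_j$. There are at most $(en/i)^i$ choices for $E$. As in the proof of Lemma \ref{watch}, for given $E$ this set consists of the $j$ with $w_j$ in the rational span of $E$, unless $p$ divides one of at most $n+1$ fixed nonzero minors. So there are at most $n^4(en/i)^i$ possibilities for $Z$.

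Fix $Z$ with $|Z|\le40i$, and expose the $40i$ flips in order. Call a flip \emph{stale} if its column lies in $Z\cup\overline C$ or has been hit before. By the first paragraph, at least $20i$ flips must be stale. Given the earlier flips, each is stale with probability at most $(80i+\sqrt n)/n\le81\sqrt{i/n}$. Summing over $X$ and $Z$, we bound the probability of failure by
\[
\sum_{1\le i\le\delta n}n^4\Big(\frac{en}i\Big)^{2i}2^{40i}\Big(81\sqrt{\frac in}\,\Big)^{20i}=n^4\sum_{1\le i\le\delta n}\Big(C_1\Big(\frac in\Big)^8\Big)^i,
\]
where $C_1$ is absolute. If $C_1\delta^8\le\frac12$, this is $O(n^{-4})$. For columns, use {\bf (R2)} in place of {\bf (R1)}.
\end{proof}

We now fix $K$ such that $(1-\delta/2)^K\le\delta^{10}$. The next proof averages over random columns, in the spirit of the invertibility via distance argument of Rudelson and Vershynin \cite{RV}.

\begin{lemma}\label{corank}
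With probability $1-o(1)$, the kernel of $A$ has dimension $O(\log n)$ modulo every prime, and its nonzero vectors have more than $\delta n$ nonzero coordinates.
\end{lemma}

\begin{proof}
The statement on coordinates is Lemma \ref{distance} for columns. Let $k=\lceil\log n/\log(1/\delta)\rceil$, so that $\delta/n\le\delta^k\le1/n$. Let $\mathcal E$ be the event that the statement on coordinates holds, but the kernel modulo some prime $p$ has dimension greater than $k+K$.

Choose $j_1,\ldots,j_k\in[1,n]$ uniformly and independently of everything else. Put $T=\{j_1,\ldots,j_k\}$ and $E=A[\,\cdot\,,\overline T]$. Given an outcome in $\mathcal E$ and such a prime $p$, with probability at least $\delta^k$ each $j_l$ lies in the support of a kernel vector that vanishes at $j_1,\ldots,j_{l-1}$. Then $|T|=k$ and the kernel projects onto $\F_p^T$. Consequently,
\begin{equation}\label{tested}
\text{$\langle E\rangle_p$ contains the columns indexed by $T$ and has codimension at least $K$ in $\F_p^r$.}
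\end{equation}

Now fix $T$ with $|T|=k$, and condition on everything except round {\bf (R3)} in the columns of $T$. This fixes $E$. By Lemma \ref{distance}, outside an event of probability $O(n^{-4})$, any $\delta n$ or fewer rows of $E$ are strongly independent. In that case, for every $p$, each proper subspace containing $\langle E\rangle_p$ omits more than $\delta n$ unit vectors.

Suppose that $\langle E\rangle_p$ has codimension at least $K$, and let $j\in T$. Let $s$ be the rank modulo $\langle E\rangle_p$ of the unit vectors at the $K$ positions chosen in column $j$, ignoring the position $n$. Each choice raises this rank with conditional probability at least $\delta$. Given the positions, the entries there are independent uniform bits. So column $j$ lies in $\langle E\rangle_p$ with probability at most $\mathbb E\,2^{-s}\le(1-\delta/2)^K\le\delta^{10}$. Lemma \ref{watch} now bounds the probability that \eqref{tested} holds for some $p$, and we obtain
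\[
\delta^k\Pr[\mathcal E]\le O(n^{-4})+(k+2)\,n^2\delta^{10(k-1)}.
\]
Hence $\Pr[\mathcal E]=O(n^{-3})$.
\end{proof}

\begin{proposition}\label{general}
There is an absolute constant $\gamma>0$ and, for every large $n$, a $(0,1)$-matrix $\wA$ of order $n$ such that $\det\wA\ge\gamma\M_n$ and $A$ has a window $(I,J)$ with $|I||J|=O(\log^5n)$.
\end{proposition}

\begin{proof}
Let $\wA$ be the random matrix above. We first make an observation. Let $B$ be a $(0,1)$-matrix with at most $n$ rows and columns. Suppose that its kernel modulo every prime has dimension at most $m$, and that all nonzero kernel vectors have more than $\delta n$ nonzero coordinates. Delete the columns with $2w$ independent uniform indices from $[1,n]$. We claim that the remaining columns are strongly independent except with probability at most
\begin{equation}\label{delete}
(1+n^2)\,2^m(1-\delta/2)^w.
\end{equation}
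For a fixed prime, each deletion lowers a positive kernel dimension $s$ with probability at least $\delta$. So it multiplies the expectation of $2^s-1$ by at most $1-\delta/2$. Use the first $w$ deletions for the prime $2$. If they succeed, the remaining columns have a nonzero maximal minor, and we use the other $w$ deletions for its at most $n^2$ prime divisors. This proves the claim.

Apply the claim to $A$ with $w=\lceil\log^2n\rceil$, using Lemma \ref{corank}. With probability $1-o(1)$, the set $J$ of deleted indices has $2w$ elements and satisfies {\bf (W1)}. The transpose of $A[\,\cdot\,,\overline J]$ then has a kernel of dimension $|J|-1$ modulo every prime. Since $J$ is independent of $\wA$, Lemma \ref{distance} supplies the condition on coordinates for this kernel with probability $1-o(1)$. A second application of \eqref{delete}, with $\lceil\log^3n\rceil$ in place of $w$, gives a set $I$ satisfying {\bf (W2)}. Thus the required window exists with probability $1-o(1)$.

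It remains to estimate the determinant. A round applied to a fixed $(0,1)$-matrix $B$ produces a matrix $B'$ with independent rows or independent columns, and
\[
\mathbb E\,B'=\kappa B+\tfrac{1-\kappa}2\,\one\one\tr.
\]
Here $\kappa=(1-2/n)^{40}$ in the first two rounds and $\kappa=(1-1/n)^K$ in the third. By multilinearity and Lemma \ref{det}.1,
\[
\mathbb E\det B'=\det\mathbb E\,B'=\kappa^n\det B+O\big((1-\kappa)\,n\,\M_{n-1}\big)=\kappa^n\det B+O(\M_{n-1}).
\]
Set $2\gamma=e^{-160-K}$. Lemma \ref{det}.2 now gives $\mathbb E\det\wA=(2\gamma+o(1))\M_n$. Since $\det\wA\le\M_n$ always holds, we have $\det\wA\ge\gamma\M_n$ with probability at least $\gamma-o(1)$. So some outcome has both properties.
\end{proof}

\medskip\noindent{\bf The special case $r=2^j+6$.}
For these ranks no preliminary randomization is needed. We use Golay pairs \cite{Go} and the array of Goethals and Seidel \cite{GS} to build a matrix whose Gram matrix is nearly scalar but has a rigid structure modulo every prime.

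\begin{proposition}\label{golay}
Let $r=2^j+6$ be large. There is a $(0,1)$-matrix $\wA$ of order $n$ such that $2|\det\wA|=(1-O(1/r))\,\Had_r$ and $A$ has a window $(I,J)$ with $|I||J|=O(\log^6n)$.
\end{proposition}

\begin{proof}
Put $m=2^{j-2}$ and $\ell=m+2$, so that $n+1=4\ell$. There are polynomials $f,g$ of degree $m-1$ with coefficients $\pm1$ such that $f(x)f(x^{-1})+g(x)g(x^{-1})=2m$. They arise from $f=g=1$ by the doubling step $(f,g)\mapsto(f+x^{1+\deg f}g,\,f-x^{1+\deg f}g)$. Let $P$ be the cyclic shift matrix of order $\ell$. Let $B_1,\ldots,B_4$ be the values at $P$ of the four polynomials $f\pm x^m(1+x)$ and $g\pm x^m(1+x)$. These are circulant $(1,-1)$-matrices, and
\[
\sum_{i=1}^4B_iB_i\tr=4\ell\,\mathrm{Id}+4(P+P^{-1})=:\Gamma.
\]
With $R$ the back-diagonal permutation matrix, set
\[
X=\begin{pmatrix}B_1&B_2R&B_3R&B_4R\\-B_2R&B_1&B_4\tr R&-B_3\tr R\\-B_3R&-B_4\tr R&B_1&B_2\tr R\\-B_4R&B_3\tr R&-B_2\tr R&B_1\end{pmatrix}.
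\]
Circulant matrices $B$ commute with each other and satisfy $BR=RB\tr$. Hence $XX\tr=\mathrm{Id}_4\otimes\Gamma$. This matrix is invertible and commutes with $X$, so it also equals $X\tr X$. Furthermore,
\[
(\det X)^2=\prod_{i=1}^\ell\big(4\ell+8\cos(2\pi i/\ell)\big)^4=(4\ell)^{4\ell}\,(1-O(1/\ell)).
\]
Bring $X$ into the form \eqref{normal}. The resulting matrix $\wA$ has the asserted determinant.

Index the rows $x_i$ of the normalized matrix by $i\in[0,n]$. Their Gram matrix is $4\ell\,\mathrm{Id}+4(\varepsilon_{ik})$, where $(\varepsilon_{ik})$ is a signed adjacency matrix of four disjoint cycles. Up to a leading zero, the rows of $\wA$ are the vectors $(x_0-x_i)/2$. With $b=(\varepsilon_{0i})_{i\ge1}$ and $L=\ell\,\mathrm{Id}+(\varepsilon_{ik})_{i,k\ge1}$, we obtain
\begin{equation}\label{gram}
\wA\wA\tr=L+\ell\,\one\one\tr-b\one\tr-\one b\tr.
\end{equation}
The graph of $L$ consists of three cycles and a path, and its edges have weights $\pm1$. So a solution of $Ly=0$ over any field is zero if it vanishes at two adjacent vertices of each component.

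We claim that for each set $J$ of columns there is a set $I$ of at most $3(|J|+2)^2+8$ rows such that the rows of $\wA[\overline I,\overline J]$ are strongly independent. Let $C=(\wA[\,\cdot\,,J],\one,b)$, a matrix with $w=|J|+2$ columns. A maximal independent set of rows of $C$ generates a subgroup of index at most $w^{w/2}$ in the group generated by all rows. Adjoining a row outside the subgroup at least halves the index. So a set $I_1$ of at most $w+\frac w2\log_2w\le w^2$ rows generates the whole group. Let $I$ consist of $I_1$, the neighbours of $I_1$ in the graph of $L$, and two adjacent vertices from each component.

Suppose that $y\in\F_p^n$ vanishes on $I$ and that $\wA\tr y$ is supported on $J$. By \eqref{gram}, $Ly=Cz$ for some $z$. The vector $Ly$ vanishes on $I_1$, whence $Cz=0$. Thus $Ly=0$, and so $y=0$. This proves the claim.

The claim also holds for $\wA\tr$, because $X\tr X=XX\tr$. Applied to $\wA\tr$ and the set $\{n\}$, it gives at most $35$ columns outside of which the columns of $A$ are strongly independent. Enlarge them to a set $J$ with $|J|=\lceil\log^2n\rceil+1$, which then satisfies {\bf (W1)}. The claim for $\wA$ and $J$ gives a set $I$ of size $O(\log^4n)$, and $I\setminus\{n\}$ satisfies {\bf (W2)}.
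\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $r\ge2$, let $G_0=G_r^+\cup-G_r^+$, and let $\Had_r=2^{-r}(r+2)^{(r+2)/2}$. There is an absolute constant $c>0$ such that the following hold.
\begin{enumerate}
\item $c\,\M_{r+1}\le\De(G_0)\le2\M_{r+1}$ and $\De(G_0)\le\D(G_0)\le r^2\,\De(G_0)$.
\item If $h\in[4,r+2]$ is the order of a Hadamard matrix, then
\[
\tfrac c2\,4^{h-r-2}\,\Had_r\le\D(G_0)\le r^2\,\Had_r.
\]
In particular, $\D(G_0)=2^{-r+o(r)}r^{r/2}$ as $r\to\infty$.
\item Along the ranks $r=2^j+6$,
\[
\D(G_0)\ge\De(G_0)=\big(1-O(r^{-1/2}\log^6r)\big)\,\Had_r.
\]
Consequently, $\limsup_{r\to\infty}\De(G_0)/\Had_r=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The upper bounds are {\bf (E2)} and Corollary \ref{cubes}.1. For large $r$, Proposition \ref{general}, Corollary \ref{atom}, and Lemma \ref{det}.2 give $\De(G_0)\ge(2\gamma-o(1))\M_{r+1}$. Since $\De(G_0)\ge3$ for all $r\ge2$, the remaining ranks are covered by decreasing $c$.

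2. The inequalities follow from 1 and Lemma \ref{det}.3. By Paley's constructions, $2(p+1)$ is the order of a Hadamard matrix for every odd prime $p$. So the prime number theorem allows us to choose $h$ with $r+2-h=o(r)$.

3. The lower bound follows from Proposition \ref{golay}, Corollary \ref{atom}, and Lemma \ref{det}.2. The matching upper bound is $\De(G_0)\le2\M_{r+1}\le\Had_r$, which holds for all $r$.
\end{proof}

\begin{remark}\label{open}
By statement 1, the assertion that $\De(G_0)$ has order $\Had_r$ for all $r$ is equivalent to the assertion that Hadamard's bound is always attained up to a constant factor. It would follow from the Hadamard conjecture. For $\D(G_0)$ itself, one would like to know that $\D(G_0)=O(\De(G_0))$, or even that the two constants are equal, as they are for $r\le3$ \cite[Remark 3.14]{BGGS}. We have proved neither statement.
\end{remark}

\section{Monoids of modules over one-dimensional local rings}\label{sec5}

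We use the arithmetical notation of \cite[Section 2]{BGGS}. For a Krull monoid $H$, we denote by $\Delta(H)$ the set of distances and by $\mathsf c(H)$ the catenary degree. We denote by $\rho_k(H)$ the largest $l$ such that some product of $k$ atoms is also a product of $l$ atoms.

\begin{corollary}\label{krull}
Let $H$ be a Krull monoid with class group $\Z^r$, $r\ge2$, whose set of classes containing prime divisors is $G_0=G_r^+\cup-G_r^+$. With $c$ as in Theorem \ref{main}, for every $k\ge1$ we have
\[
c\,\M_{r+1}\le2+\max\Delta(H)\le\mathsf c(H)\le\frac{\rho_{2k}(H)}k\le2r^2\M_{r+1}.
\]
Each of the three invariants in the middle is $2^{-r+o(r)}r^{r/2}$.
\end{corollary}

\begin{proof}
By \cite[Section 2 and Theorem 4.3]{BGGS}, $H$ has the same sets of lengths as the monoid of zero-sum sequences over $G_0$, and $2+\max\Delta(H)\le\mathsf c(H)\le\D(G_0)=\rho_{2k}(H)/k$. In view of Theorem \ref{main}, it remains to show that $\De(G_0)-2\in\Delta(H)$.

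Let $U$ be an elementary atom of maximal length, and let $V$ be an atom with $|V|\ge3$ that divides $U(-U)$. Then $V$ gives a nonzero integer relation among the elements of $\supp(U)$, with coefficients bounded in absolute value by the multiplicities in $U$. Every such relation is an integer multiple of the one given by $U$, so $V\in\{U,-U\}$. Hence the set of lengths of $U(-U)$ is $\{2,|U|\}$.
\end{proof}

\begin{corollary}
Let $R$ be a one-dimensional analytically unramified commutative Noetherian local domain whose completion $\widehat R$ has minimal primes $\mathfrak q_1,\ldots,\mathfrak q_{r+1}$, where $r\ge2$. Let $M$ be a finitely generated torsion-free $R$-module with
\[
M\otimes_R\widehat R\cong\bigoplus_{\emptyset\ne I\subset[1,r+1]}\widehat R\Big/\bigcap_{i\in I}\mathfrak q_i.
\]
Then the largest number of indecomposable summands in a decomposition of $M_1\oplus M_2$, taken over all indecomposable $M_1,M_2$ in $\add(M)$, lies between $c\,\M_{r+1}$ and $2r^2\M_{r+1}$.
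\end{corollary}

\begin{proof}
By \cite[Corollary 4.7]{BGGS}, the monoid $H$ of isomorphism classes in $\add(M)$ satisfies the hypotheses of Corollary \ref{krull}. The number in question is $\rho_2(H)$.
\end{proof}

\end{document}
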